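# The regularity of every Specht ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the Castelnuovo–Mumford regularity of the Specht ideal of an arbitrary partition in characteristic zero. For the shapes $(n-d,d)$ and $(d,d,1)$ we also determine the regularity and the depth in every positive characteristic.

## 1. Results

Let $R=R_n=K[x_1,\dots,x_n]$. The Specht polynomial $f_T$ of a tableau $T$ is the product of the Vandermonde determinants of its columns. The Specht ideal $I_\lambda$ is generated by the $f_T$ of shape $\lambda\vdash n$. We write $x_+=\max(x,0)$, and $[P]\in\{0,1\}$ for the truth value of $P$.

**Previous results.** Shibata and Yanagawa [SY] computed the Hilbert series of $R/I_\lambda$ for $\lambda=(n-d,d)$ and $(d,d,1)$. They deduced that, *if the ring is Cohen–Macaulay*, its regularity is $d$ (for $d\ge2$) and $d+1$ respectively. The best other results I know are the following.

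- Watanabe and Yanagawa [WY] found the Betti numbers for hooks.
- In characteristic zero, Bowman, Norton and Simental [BNS] proved a conjecture of Berkesch Zamaere, Griffeth and Sam [BGS]. This gives the minimal resolution and the regularity for $\lambda=(k,\dots,k,c)$, that is, for the $(k+1)$-equals ideal.
- McDaniel and Watanabe [MW] showed that $R/I_{(n-d,d)}$ is Cohen–Macaulay in characteristic $p\ge d$, and is not when $d=p+1$.
- Haiman and Woo proved that all Specht ideals are radical and found universal Gröbner bases. See [MOY] for a published proof.

**Theorem A.** *Let $\operatorname{char}K=0$, and let $\lambda\vdash n$ have $\ell\ge2$ rows. Put*
$$k=\lambda_{\ell-1},\qquad \rho=1+\sum_{i<\ell}(\lambda_i-k).$$

1. *If $\rho\ge\ell-1$, then*
$$\operatorname{reg}R/I_\lambda=n(\ell-2)-\binom{\ell-1}2+\sum_{c=0}^{\lambda_\ell-2}\max(\ell-c,1).$$
2. *If $\rho\le\ell-1$, write $n=Q(k+1)+r$ with $0\le r\le k$. Then*
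$$\operatorname{reg}R/I_\lambda=\begin{cases}Q(n-k)-\binom{\rho+1}2&\text{if }r=0,\\[2pt] Q(n-k+1)-\rho-\binom{(\rho-r)_++1}2&\text{if }r>0.\end{cases}$$

The previously known cases are the hooks and the case $\rho=1$. For example, the shapes $(3,2,1)$, $(3,2,2)$, $(3,2,2,1)$ and $(4,3,3)$ have regularity $5$, $9$, $12$ and $14$.

**Theorem B.** *Let $\operatorname{char}K=p>0$. Let either $\lambda=(n-d,d)$ and $b=d-1$, or $\lambda=(d,d,1)$ and $b=d$. Write $b=\sum b_ip^i$ in base $p$. Then*
$$\operatorname{reg}R/I_\lambda=b+\lfloor b/p\rfloor+\lceil b/p\rceil,\qquad \operatorname{depth}R/I_\lambda=1+b_0+\sum_{i\ge1}(2b_i-1)_+ .$$

This removes the Cohen–Macaulay hypothesis from [SY]. Since the dimension is $b+1$, the ring is Cohen–Macaulay exactly when $b<p$, as Yanagawa conjectured for two rows [Y, Conjecture 5.5]. I do not determine the regularity of general shapes in positive characteristic.

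The proof of Theorem A also yields the Hilbert series for every shape (Corollary 4). I claim no priority for that by-product: the modules $M_\nu$ used below were studied in Haiman and Woo's unpublished work, and closely related modules appear in [Ka].

The main tool is a functor that adds a row to a partition. It lifts Jing's Hall–Littlewood operator to modules, and we can compute its effect on syzygies. We then filter $R/I_\lambda$ so that one extremal syzygy cannot cancel.

## 2. Notation and quoted results

In Sections 2–4 we may take $K=\mathbb C$. Modules over $R_b$ are finitely generated, graded and $\mathfrak S_b$-equivariant. Let $V_\mu$ be the Specht module. An **entry** of $M$ is a triple $(\mu,h,D)$ such that $V_\mu$ occurs in $\operatorname{Tor}_h(M,K)_D$. We call $M$ **$a$-bounded** if $\mu_1\le a$ for all its entries.

Put
$$\sigma_j(\mu)=\sum_i(\mu_i-j)_+,\qquad \delta_L(\mu)=\sum_{j=1}^L\sigma_j(\mu),\qquad \delta_L(r)=\sum_{j=1}^L(r-j)_+ .$$
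Then $\nu\trianglelefteq\lambda$ in dominance order if and only if $\sigma_j(\nu)\le\sigma_j(\lambda)$ for all $j\ge1$.

**Radicality.** Let $X_\nu\subset K^n$ be the set of points whose distinct coordinates have multiplicities $\nu_1,\nu_2,\dots$. For a lower set $F$ in dominance order, $I_F=\sum_{\nu\in F}I_\nu$ is the vanishing ideal of $\bigcup_{\nu\notin F}X_\nu$. Moreover $I_\lambda=I_{\{\nu\,\trianglelefteq\,\lambda\}}$. See [MOY, §1].

Call $\mathcal C$ **convex** if $\mathcal C=F\setminus F'$ for lower sets $F'\subset F$, and put $M(\mathcal C)=I_F/I_{F'}$. By radicality, this is the module of functions on $X_{\mathcal C}=\bigcup_{\nu\in\mathcal C}X_\nu$ generated by the Specht polynomials with shapes in $\mathcal C$. So it depends only on $\mathcal C$. It has a filtration with factors $M_\nu=M(\{\nu\})$ for $\nu\in\mathcal C$.

**The $(j+1)$-equals ideal.** Let $J_{b,j}=M(\{\beta\vdash b:\beta_1\le j\})\subset R_b$. Write $b=q(j+1)+r$ with $0\le r\le j$. We use the following two facts:
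$$\operatorname{pd}J_{b,j}=q(j-1),\qquad\text{every entry }(\mu,h,D)\text{ of }J_{b,j}\text{ has }\mu_1\ge r. \tag{1}$$
For $q=0$ they are trivial. For $q\ge1$ they follow from the resolution in [BNS, Theorem A and §9]; see also [BGS, §§1, 4]. That resolution has length $q(j-1)$. Its terms are sums of standard modules $R_b\otimes V_\mu$ in the block of the polynomial representation, so each $\mu$ has $(j+1)$-core $(r)$.

**Hall–Littlewood functions.** Let $Q'_\nu=\sum_\mu K_{\mu\nu}(t)s_\mu$, where the $K_{\mu\nu}$ are the Kostka–Foulkes polynomials. Let $m_i(\nu)$ be the multiplicity of the part $i$, and put
$$\chi_\nu=\frac{t^{\sum_i(i-1)\nu_i}\,Q'_\nu}{\prod_{i\ge1}\prod_{s=1}^{m_i(\nu)}(1-t^s)} .$$
In plethystic notation, for $a\ge\beta_1$,
$$Q'_{(a,\beta)}=\sum_{i\ge0}h_{a+i}[X]\,\langle u^i\rangle Q'_\beta[X-(1-t)u],\qquad \sum_{\nu\vdash n}\chi_\nu=h_n\!\left[\frac X{1-t}\right]. \tag{2}$$
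Here $\langle u^i\rangle$ extracts a coefficient. The first identity is Jing's [Ji]. The second is the Cauchy identity specialized at $(1,t,t^2,\dots)$ [Ma, III.2 Ex. 1 and III.4]. Its right side is the graded Frobenius character of $R_n$.

## 3. Adding a row

### 3.1. A complex of representations

If $W$ is an $\mathfrak S_b$-module and $B$ is a $b$-element set, let $W_B$ be $W$ transported to the letters $B$. For a finite set $Y$ define
$$\mathcal B^i(Y,W)=\bigoplus_{B\subset Y,\ |B|=b-i}\big(W_{B\sqcup\{*_1,\dots,*_i\}}\otimes\operatorname{sgn}\big)_{\mathfrak S_i},$$
where $\mathfrak S_i$ permutes the stars. The differential is the sum, over $u\in B$, of the maps that rename $u$ as $*_{i+1}$. This is the familiar complex lifting Bernstein's operator on Schur functions.

**Lemma 1.** *Let $\mu\vdash b$ and $c=|Y|-b$. Then $H^i\mathcal B(Y,V_\mu)=V_\pi$, where*
$$\pi=(\mu_1-1,\dots,\mu_i-1,\ c+i,\ \mu_{i+1},\dots).$$
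*Here $V_\pi=0$ unless $\pi$ is weakly decreasing and nonnegative.*

*Proof.* Take a vector space $E$ of large dimension with a basis containing $Y$. Let $0\to\mathcal R\to E\otimes\mathcal O\to\mathcal O(1)\to0$ be the tautological sequence on $\mathbb P(E)$. The complex
$$\big([E\otimes\mathcal O\to\mathcal O(1)]^{\otimes b}\otimes V_\mu\big)_{\mathfrak S_b}\otimes\mathcal O(c)$$
resolves $\mathbb S_\mu\mathcal R(c)$, and its terms have no higher cohomology. In its complex of global sections, the weight space for the indicator vector of $Y$ is $\mathcal B(Y,V_\mu)$. Bott's theorem [We, §4.1] gives $H^i(\mathbb S_\mu\mathcal R(c))=\mathbb S_\pi E$, whose corresponding weight space is $V_\pi$. ∎

### 3.2. The functor

Fix $a\ge1$, and put $n=a+b$ and $S=R_n[y]$. For an $R_b$-module $M$ define
$$C^i(M)=\bigoplus_{B\subset[n],\ |B|=b-i}\Big(M_{B\sqcup\{*_1,\dots,*_i\}}[y]\big/(x_{*_1}-y,\dots,x_{*_i}-y)\otimes\operatorname{sgn}\Big)_{\mathfrak S_i}.$$
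On the summand $B$, each $x_u$ with $u\notin B$ acts as $y$. The renaming differential makes $C^\bullet(M)$ a complex of equivariant $S$-modules, all finite over $R_n$. The functor $C^0$ is exact. Put $Z(M)=\ker(C^0M\to C^1M)$.

Let $\mu^\flat$ denote $\mu$ with its first column removed.

**Lemma 2.** *Let $P=R_b\otimes V_\mu$ with $\mu_1\le a$.*

1. *$C^\bullet(P)$ resolves $Z(P)$, and $Z(P)_0=V_{(a,\mu)}$.*
2. *Every entry $(\kappa,s,s+i)$ of $Z(P)$ over $S$ satisfies*
$$s\le a,\qquad\kappa_1\le a,\qquad i-\delta_L(\kappa)\le b-\delta_{L+1}(\mu)\quad\text{for all }L\ge0.$$
3. *$\operatorname{Tor}^S_a(Z(P),K)=\operatorname{Ind}(\operatorname{sgn}_{a+\ell(\mu)}\boxtimes V_{\mu^\flat})$, placed in degree $a+\ell(\mu)$.*

*Proof.* Put $z_u=x_u-y$. The summand $B$ of $C^i(P)$ is a sum of copies of $S/(z_u:u\notin B)$, so the complex is multigraded in the variables $z$. Its component at a monomial with support $U$ is
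$$K[y]\otimes\mathcal B\big([n]\setminus U,\ V_\mu|_{\mathfrak S_{b-|U|}}\big),$$
or zero if $|U|>b$. All constituents of this restriction have first row at most $a$. Lemma 1 with $c=a$ gives part 1.

Resolve each $S/(z_u:u\notin B)$ by its Koszul complex. The natural inclusions of these complexes lift the differential. After tensoring with $K$, the Koszul basis element indexed by $U\subset[n]$ contributes the complex $\mathcal B([n]\setminus U,V_\mu)$. Lemma 1 with $|U|=s+i$ therefore gives
$$\operatorname{Tor}_s^S(Z(P),K)_{s+i}=\operatorname{Ind}(\operatorname{sgn}_{s+i}\boxtimes V_\pi),\qquad \pi=(\mu_1-1,\dots,\mu_i-1,a-s,\mu_{i+1},\dots).$$
If $\pi$ is a partition, then $s\le a$, $i\le\ell(\mu)$ and $\pi\supseteq\mu^\flat$. If also $s=a$, then $i=\ell(\mu)$ and $\pi=\mu^\flat$. This proves part 3.

By Pieri's rule, $\kappa/\pi$ is a vertical strip of size $s+i$. Since $\pi_1\le a-1$ unless $s=i=0$, we get $\kappa_1\le a$. Finally,
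$$i-\delta_L(\kappa)\le\ell(\mu)-\delta_L(\mu^\flat)=b-\delta_{L+1}(\mu).\qquad∎$$

For an $a$-bounded module $M$ with minimal free resolution $P_\bullet$, put $\Phi(M)=H_0(Z(P_\bullet))$. This is functorial and has a natural map $\Phi(M)\to C^0(M)$. There is an equivariant spectral sequence
$$E^1_{h,s}=\operatorname{Tor}^S_s(Z(P_h),K)\ \Longrightarrow\ \operatorname{Tor}^S_{h+s}(Z(P_\bullet),K). \tag{3}$$

To pass from $S$ to $R=R_n$ we use the long exact sequence
$$\operatorname{Tor}^R_{h+1}(\Phi,K)\to\operatorname{Tor}^S_{h+1}(\Phi,K)\to\operatorname{Tor}^R_h(\Phi,K)(-1)\xrightarrow{\,y\,}\operatorname{Tor}^R_h(\Phi,K). \tag{4}$$
Multiplication by $y$ kills the top degree of each isotypic component. Hence an entry $(\kappa,h,D)$ over $R$ gives an entry $(\kappa,h+1,D'+1)$ over $S$ for some $D'\ge D$.

**Proposition 3.**

1. *$M_\nu$ is $\nu_1$-bounded and Cohen–Macaulay of dimension $\ell(\nu)$. Its character is $\chi_\nu$.*
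2. *Let $\mathcal C$ be a convex set of partitions of $b$, each having all parts $\le a$ and exactly $m-1$ parts equal to $a$. Let $a\mathcal C$ be the convex set $\{(a,\beta):\beta\in\mathcal C\}$. For $M=M(\mathcal C)$, the complex $Z(P_\bullet)$ resolves $\Phi(M)$, and as equivariant $R_n$-modules*
$$\Phi(M)(-b)\cong\bigoplus_{s=0}^{m-1}M(a\mathcal C)(-s).$$

*Proof.* We use induction on $n=|\nu|=a+b$, starting from $M_\emptyset=K$. By induction $M$ is $a$-bounded.

*Step 1: an injection.* Let $f\in M(a\mathcal C)$ and $|B|=b$. For $x_B\in X_{\mathcal C}$ and $y$ different from all coordinates of $x_B$, set
$$\theta(f)_B=\frac{f|_{x_u=y\ (u\notin B)}}{\prod_{v\in B}(x_v-y)} .$$
Suppose $T$ has shape $(a,\beta)$. Then $\theta(f_T)_B=0$ unless $[n]\setminus B$ meets each of the $a$ columns exactly once. In that case $\theta(f_T)_B$ is, up to sign, a Specht polynomial of shape $\beta$. So $\theta$ is an equivariant $R_n$-linear map $M(a\mathcal C)\to C^0(M)(-b)$.

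The $\theta(f_T)$ lie in the $V_{(a,\beta)}$-isotypic component of $\operatorname{Ind}(\mathrm{triv}_a\boxtimes V_\beta)$. By Pieri's rule and Lemma 2, this component is $Z(R_b\otimes V_\beta)_0$. Apply naturality to the map $R_b\otimes V_\beta\to M$ given by the Specht polynomials. It shows that the image of $\theta$ lies in the image of $\Phi(M)$. The same is then true for
$$\Theta:\bigoplus_{s<m}M(a\mathcal C)(-s)\to C^0(M)(-b),\qquad (f_s)\mapsto\sum_s y^s\theta(f_s).$$

The map $\Theta$ is injective. Indeed, at each $x\in X_{a\mathcal C}$ there are $m$ distinct values that occur $a$ times. If $\Theta((f_s))=0$, they are all roots of $\sum_{s<m}f_s(x)y^s$, so every $f_s(x)$ is zero.

*Step 2: acyclicity for $\mathcal C=\{\beta\}$.* For $i\ge1$, the homology of $C^i(P_\bullet)$ is a direct summand of a sum of modules of the form
$$\operatorname{Tor}^{R_b[y]}\big(M_\beta[y],\,R_b[y]/(x_1-y,\dots,x_i-y)\big).$$
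These have dimension at most $\ell(\beta)$. By Lemma 2(1), the higher homology of $Z(P_\bullet)$ and the kernel of $\Phi(M_\beta)\to C^0(M_\beta)$ also have dimension at most $\ell(\beta)$. Since $\dim C^0(M_\beta)=\ell(\beta)+1$, all homology of $Z(P_\bullet)$ has codimension at least $c=n-\ell(\beta)$ over $S$.

By induction, $\operatorname{pd}M_\beta=b-\ell(\beta)$. By (3) and Lemma 2, $Z(P_\bullet)$ is then quasi-isomorphic to a free complex in homological degrees $0,\dots,c$. The Peskine–Szpiro acyclicity lemma shows that this complex is a resolution. Thus $\Phi(M_\beta)$, which is nonzero by Step 1, is Cohen–Macaulay of dimension $\ell(\beta)+1$. It has no nonzero submodule of smaller dimension, so it embeds in $C^0(M_\beta)$. By Lemma 2, (3) and (4), it is $a$-bounded over $R_n$.

*Step 3: counting.* If $W$ has character $w$, then $R_b\otimes W$ has character $w[X/(1-t)]$, and $C^i(R_b\otimes W)$ has character
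$$(1-t)^{-1}h_{a+i}[X]\,(e_i^\perp w)[X/(1-t)].$$
Recall that $\sum_i(-u)^i(e_i^\perp w)[Y]=w[Y-u]$. Taking Euler characteristics and using (2), we find that for $\nu=(a,\beta)$ the module $\Phi(M_\beta)(-b)$ has character
$$(1+t+\dots+t^{m-1})\chi_\nu .$$

Let $\epsilon_\nu(t)$ be the graded dimension of $\chi_\nu$ minus the Hilbert series of $M_\nu$. Since $\Theta$ is injective, $\epsilon_\nu$ is zero or has positive lowest coefficient. By (2), $\sum_{\nu\vdash n}\epsilon_\nu=0$. Hence every $\epsilon_\nu$ vanishes, and $\Theta$ maps onto $\Phi(M_\beta)(-b)$. This proves part 2 for singletons. Part 1 follows, since $M_\nu$ is a direct summand of $\Phi(M_\beta)(-b)$.

*Step 4: general $\mathcal C$.* Filter $M$ by the modules $M_\beta$. The horseshoe lemma shows that $Z(P_\bullet)$ is acyclic and that $\Phi$ is exact on this filtration. The five lemma shows that $\Phi(M)\to C^0(M)$ is injective. Hilbert series are additive, so $\Theta$ is again an isomorphism onto $\Phi(M)(-b)$. ∎

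**Corollary 4.** *In characteristic zero, $R/I_\lambda$ has character $\sum_{\nu\not\trianglelefteq\lambda}\chi_\nu$. Replacing each $s_\mu$ by $\dim V_\mu$ gives its Hilbert series over any field.*

The second statement holds because the Gröbner basis in [MOY] does not depend on the field.

### 3.3. The effect on syzygies

For $0\le r\le b$, let $\eta_r\vdash b$ be the hook with first row $\max(r,1)$; it is empty if $b=0$. The size of a hook will always be clear from the context.

We say that an $R_b$-module has **type $(H,g,r)$** if $(\eta_r,H,H+g)$ is an entry, and every entry $(\mu,h,D)$ satisfies
$$h\le H,\qquad D-h-\delta_L(\mu)\le g-\delta_L(r)\quad\text{for all }L\ge0 .$$
Such a module has projective dimension $H$ and regularity $g$. Its **corner** is $\operatorname{Tor}_H(M,K)_{H+g}$. All its other syzygies have degree less than $H+g$.

**Lemma 5.** *In Proposition 3(2), suppose that $M(\mathcal C)$ has type $(H,g,r)$, and put $r'=(r-1)_+$. Then $M(a\mathcal C)$ has type*
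$$\big(H+a-1,\ \ g+2b-r'-(m-1),\ \ r'\big).$$
*Its corner contains $\eta_{r'+1}$, and no partition with a longer first row.*

*Proof.* Put $g'=g+b-r'$. In (3), an entry $(\mu,h,D)$ of $M(\mathcal C)$ contributes triples $(\kappa,h+s,D+s+i)$. By Lemma 2 they satisfy $h+s\le H+a$ and
$$D+i-h-\delta_L(\kappa)\le D-h+b-\delta_{L+1}(\mu)\le g+b-\delta_{L+1}(r)=g'-\delta_L(r').$$
Taking $L=0$, we see that internal degree $H+a+g'$ occurs only in $E^1_{H,a}$. So that part of $E^1$ survives.

By Lemma 2(3), it is a sum of representations $\operatorname{Ind}(\operatorname{sgn}_{a+\ell(\mu)}\boxtimes V_{\mu^\flat})$, taken over the entries $(\mu,H,D)$ with $D+\ell(\mu)=H+g'$. Since $D\le H+g$, these entries have $|\mu^\flat|=b-\ell(\mu)\le r'$. One of them has $\mu=\eta_r$ and $\mu^\flat=(r')$. By Pieri's rule, the sum contains $\eta_{r'}$ and $\eta_{r'+1}$, and no partition with first row greater than $r'+1$.

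Thus $\Phi$ has type $(H+a,g',r')$ over $S$. By (4), it has type $(H+a-1,g',r')$ over $R_n$, with the same corner representation. Now apply Proposition 3(2). The corner comes only from the summand $s=m-1$. ∎

## 4. Proof of Theorem A

### 4.1. A numerical lemma

Fix $n$. For $j,L\ge1$ and $b=q(j+1)+r\ge0$ with $0\le r\le j$, define the triple $\Lambda_j(L,b)=(f,d,\tau)$ by
$$\begin{aligned}f&=n(L-1)-\binom L2+(L+1)b+q(b-j+1)-q[r=0]-\delta_L(r),\\ d&=L+2q+r,\qquad\qquad \tau=\max(r-L+1,1).\end{aligned}$$
Define $\Lambda_\infty(L,b)$ by taking $q=0$ and $r=b$.

Put $x=n-b-(j+1)L$. If $x=0$, then $n=Q(j+1)+r$ with $Q=q+L$, and substitution gives
$$f=Q(n-j+1)-L-\binom{(L-r)_++1}2-(Q-L)[r=0],\qquad d=2Q+r-L. \tag{5}$$

Write $(f,d,\tau)\preceq(f',d',\tau')$ if $f\le f'$ and $(f-d,\tau)\le(f'-d',\tau')$ lexicographically. Write $\prec$ if, in addition, the lexicographic inequality is strict.

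**Lemma 6.**

(a) *$\Lambda_j(L,b)\prec\Lambda_j(L,b+1)$, including for $j=\infty$.*

(b) *If $x\ge1$ and $b\ge j$, then $\Lambda_j(L,b)\prec\Lambda_j(L+1,b-j)$.*

(c) *If $x=0$ and $L\ge2$, then $\Lambda_j(L,b)\prec\Lambda_j(L-1,b+j+1)$.*

(d) *Let $x\ge0$ and $j\ge2$, and write $jL+b=jL'+c$ with $0\le c<j$. If $(L',c)<(L'',c'')$ lexicographically and $2L''\le n$, then $\Lambda_j(L,b)\prec\Lambda_\infty(L'',c'')$.*

*Proof.* In each comparison, $\Delta$ denotes the right side minus the left side.

(a) We have $\Delta d\le1$, and
$$\Delta f=\begin{cases}L+1+2q&r=0,\\ q+1+(L-r)_+&0<r<j,\\ L+2+q(j+1)+\delta_L(j)&r=j.\end{cases}$$
So $\Delta f\ge2$ unless $q=0$ and $L\le r<j$. In that case $\Delta f=\Delta d=\Delta\tau=1$.

(b) If $r<j$, then $q\ge1$, $\Delta d=0$ and $\Delta f=x+q-1+q[r=0]>0$. If $r=j$, then $\Delta d=1-j\le0$ and $\Delta f=x+q(j+1)+\delta_L(j)>0$.

(c) By (5), $\Delta d=1$ and $\Delta f=1+(L-r)_+-[r=0]$. So $\Delta f\ge2$ unless $r\ge L$. In that case $\Delta f=\Delta\tau=1$.

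(d) We first show that $\Lambda_j(L,b)\preceq\Lambda_\infty(L',c)$. With $u=L'-L$, we have $b=uj+c$ and
$$\Delta f=ux+(u-q)(b-j+1)+q[r=0]+\delta_L(r)+\sum_{s=1}^u(c-s)-\delta_{L+u}(c).$$
If $u\le c$, then $q=u$ and $r=c-u$. Hence $\Delta f=ux+q[r=0]\ge0$ and $\Delta d=\Delta\tau=0$.

If $z=u-c>0$, put $w=u-q=\lceil z/(j+1)\rceil$, so that $r=w(j+1)-z$. Then $\Delta d=-w(j-1)<0$. Since $b\ge zj$,
$$\Delta f\ge w(b-j+1)+q[r=0]-\binom{z+1}2\ge\frac{(z-1)(2wj-z-2)}2+q[r=0].$$
Now $2wj-z=r+w(j-1)\ge2$ unless $(j,w,r)=(2,1,0)$. In that exceptional case $z=3$ and $q\ge2$. So $\Delta f\ge0$ in all cases.

If $L'=L''$, part (a) finishes the proof. Suppose that $L'<L''$. Passing from $\Lambda_\infty(L',c)$ to $\Lambda_\infty(L'+1,0)$ gives
$$\Delta d=1-c,\qquad \Delta f=n-L'-(L'+1)c+\delta_{L'}(c).$$
Since $n\ge jL'+c+L\ge(c+1)(L'+1)$, we have $\Delta f\ge1$. If $c=0$, then $\Delta f=n-L'\ge2$, because $n\ge2L''$. So this step is strictly increasing. The same computation with $c=0$ covers the further steps up to $\Lambda_\infty(L'',0)$. Now use (a). ∎

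### 4.2. The main argument

Put
$$L^*=\min(\rho,\ell-1),\qquad b^*=n-kL^*-\rho,\qquad\Lambda^*=(f^*,d^*,\tau^*)=\Lambda_k(L^*,b^*).$$
The definition of $\rho$ gives
$$n-\rho=k(\ell-1)+\lambda_\ell-1. \tag{6}$$
In particular $b^*\ge0$. If $\rho\ge\ell-1$, then $\Lambda^*=\Lambda_\infty(\ell-1,\lambda_\ell-1)$, and $f^*$ is the number in Theorem A(1). If $\rho\le\ell-1$, then $x=0$, and (5) shows that $f^*$ is the number in Theorem A(2).

We prove the following stronger statement by induction on $n$:
$$\operatorname{reg}R/I_\lambda=f^*,\quad\text{and}\quad(\eta_{\tau^*},\,n-d^*,\,n-d^*+f^*)\text{ is an entry of }R/I_\lambda. \tag{7}$$

**Step 1: the type of $J_{b,j}$.** For $b=q(j+1)+r<n$, we claim that $J_{b,j}$ has type
$$\big(q(j-1),\ g,\ r\big),\qquad g=q(b-j+1)-q[r=0].$$
This is clear if $q=0$, since then $J_{b,j}=R_b$. Otherwise $J_{b,j}$ is the Specht ideal of a shape $(j,\dots,j,c)\vdash b$, for which $\rho=1$. By induction and (5) with $L=1$, it has regularity $g$ and the entry $(\eta_r,\,q(j-1),\,q(j-1)+g)$. The remaining conditions follow from (1), because $\mu_1\ge r$ implies $\delta_L(\mu)\ge\delta_L(r)$.

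**Step 2: classes.** Let $\alpha$ be a partition with $L\ge1$ parts, all greater than $j$, and let $b=n-|\alpha|\ge0$. Define the **class**
$$(\alpha\mid j)=\{(\alpha,\beta):\beta\vdash b,\ \beta_1\le j\}.$$
Start from $J_{b,j}$ and apply Lemma 5 to the rows $\alpha_L,\dots,\alpha_1$ in turn. Write $\Lambda_j(L,b)=(f,d,\tau)$. We find that $M(\alpha\mid j)$ has type $(n-d,\,f_\alpha,\,(r-L)_+)$, where
$$f_\alpha=g+2Lb-\delta_L(r)+\sum_{i<i'}\big(2\alpha_{i'}-[\alpha_i=\alpha_{i'}]\big).$$
Its corner contains $\eta_\tau$ and no partition with a longer first row. We call $(f_\alpha,d,\tau)$ the triple of the class.

Each term of the last sum is at most $\alpha_i+\alpha_{i'}-1$, with equality exactly when $\alpha_i-\alpha_{i'}\le1$. Hence $f_\alpha\le f$, with equality exactly when $\alpha$ is *balanced*, meaning that its parts differ by at most one. So the triple equals $\Lambda_j(L,b)$ if $\alpha$ is balanced, and is $\prec\Lambda_j(L,b)$ otherwise.

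**Step 3: a filtration of $R/I_\lambda$.** For $\nu\not\trianglelefteq\lambda$, let $j$ be the largest index with $\sigma_j(\nu)>\sigma_j(\lambda)$. Let $\alpha$ consist of the parts of $\nu$ greater than $j$. The partition $\alpha$ and the sequence $(\sigma_i(\nu))_{i\ge j}$ determine each other. Therefore the classes $(\alpha\mid j)$ that arise in this way partition the set $\{\nu\not\trianglelefteq\lambda\}$.

Order these classes first by $j$ and then by $\sum_{i\ge j}\sigma_i(\alpha)$, breaking ties arbitrarily. Adjoining them in this order to $\{\nu\trianglelefteq\lambda\}$ gives a chain of lower sets. So $R/I_\lambda$ has a filtration with factors $M(\alpha\mid j)$.

Only indices $j\ge k$ occur. To see this, note that $n-\sigma_i(\nu)=\nu'_1+\dots+\nu'_i$, where $\nu'$ is the conjugate partition. If $j<k$, the maximality of $j$ gives $\nu'_{j+1}>\lambda'_{j+1}\ge\ell-1$. Then $n-\sigma_j(\nu)\ge j\ell\ge n-\sigma_j(\lambda)$, a contradiction.

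Let $\alpha^*$ be the balanced partition of $kL^*+\rho$ with $L^*$ parts. We check that the class $(\alpha^*\mid k)$ occurs. First, $\sigma_k(\alpha^*)=\rho>\sigma_k(\lambda)$. Now let $i>k$. If $L^*=\rho$, then $\sigma_i(\alpha^*)=0$. If $L^*=\ell-1$, then
$$\sigma_i(\alpha^*)=\big(\rho-(i-k)(\ell-1)\big)_+\le\big(\rho-1-(i-k)(\ell-2)\big)_+\le\sigma_i(\lambda).$$
So the class occurs, and its triple is $\Lambda^*$.

**Step 4: every other class in the filtration has triple $\prec\Lambda^*$.** For each class we have
$$x\ge0,\qquad x+L=n-jL-b=\sigma_j(\alpha)>\sigma_j(\lambda).$$

*Case $j=k$.* Here $x+L\ge\rho$, and (6) gives $L\le\ell-1$.

- If $L>\rho$, apply Lemma 6(a) until $x=0$, and then (c) until $L=\rho$.
- If $L\le\rho$, apply (a) until $x+L=\rho$, and then (b) until $L=L^*$. Part (b) applies because, while $L<L^*$, we have $x=\rho-L\ge1$, and $b\ge k$ by (6).

Both procedures end at $(L^*,b^*)$. The resulting inequality is strict unless no move was made and $\alpha$ is balanced, that is, unless $\alpha=\alpha^*$.

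*Case $j>k$ and $\rho\ge\ell-1$.* Here
$$jL+b\le\sum_i\min(\lambda_i,j)-1\le(\ell-2)j+k+\lambda_\ell-1<(\ell-1)j+(\lambda_\ell-1).$$
Also $\lambda_\ell-1<j$ and $2(\ell-1)\le|\alpha^*|\le n$. Lemma 6(d) gives $\Lambda_j(L,b)\prec\Lambda_\infty(\ell-1,\lambda_\ell-1)=\Lambda^*$.

*Case $j>k$ and $\rho<\ell-1$.* Write $n=Q(k+1)+r_0$ with $0\le r_0\le k$. Then $jL+b<n\le jQ+r_0$ and $2Q\le n$. Also $Q\ge\rho$, since $|\alpha^*|=(k+1)\rho$. Lemma 6(d) and (c) give
$$\Lambda_j(L,b)\prec\Lambda_\infty(Q,r_0)=\Lambda_k(Q,r_0)\preceq\Lambda^* .$$

**Step 5: conclusion.** Every factor of the filtration has regularity at most $f^*$, so $\operatorname{reg}R/I_\lambda\le f^*$.

Put $D^*=n-d^*+f^*$. By Step 4, a factor other than $M(\alpha^*\mid k)$ either has no syzygy of degree $D^*$, or has its corner in that degree and satisfies $\tau<\tau^*$. In neither case does $\eta_{\tau^*}$ occur among its syzygies of degree $D^*$.

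For $M(\alpha^*\mid k)$, the hook $\eta_{\tau^*}$ does occur in degree $D^*$, and only in homological degree $n-d^*$. It therefore survives the long exact Tor sequences of the filtration. This proves (7), and hence Theorem A. ∎

## 5. Proof of Theorem B

We may assume that $K$ is algebraically closed of characteristic $p$. In both cases $n\ge2b+1$, and $I_\lambda$ is the ideal of the points having $n-b$ equal coordinates [Y].

Let $\bar R=K[x_i-x_j]$ and $N=\bar R/(I_\lambda\cap\bar R)$, so that $R/I_\lambda=N[x_n]$. For both shapes, the main theorem of [SY] says that
$$H(N,t)=\frac{\sum_{i=0}^b\binom{n-b+i-2}{i}t^i+\binom{n-1}{b-1}t^{b+1}}{(1-t)^b}. \tag{8}$$

For $0\le c\le b$, let $A_c$ be the quotient of $R$ by all squarefree monomials of degree $c+1$. Put $A_c=0$ for $c<0$. The ring $A_c$ is the Stanley–Reisner ring of a skeleton of a simplex. It is Cohen–Macaulay of dimension $c$, with
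$$H(A_c,t)=(1-t)^{-c}\sum_{i=0}^c\binom{n-c+i-1}it^i .$$
Hence its only nonzero local cohomology module has top degree $0$. It is finite over $\bar R$, because its variety meets the line $K(1,\dots,1)$ only at the origin.

The variety of $I_\lambda$ is the sum of that line and the variety of $A_b$. So $N$ embeds in $A_b$. By Pascal's rule, (8) can be rewritten as
$$H(N,t)=H(A_b,t)-tH(A_{b-1},t). \tag{9}$$

### 5.1. A right resolution of $N$

Define $\bar R$-linear operators $\partial_i$ on $R$ by
$$f(x_1+u,\dots,x_n+u)=\sum_iu^i\partial_if.$$
They span the divided power algebra
$$\Gamma=\bigotimes_{i\ge0}K[\partial_{p^i}]/(\partial_{p^i}^{\,p}),$$
in which we give $\partial_i$ weight $i$. Let $F_\bullet$ be the minimal free resolution of $K$ over $\Gamma$, and let $\beta_{c,w}$ be the number of generators of $F_c$ of weight $w$. Tensoring the periodic resolutions of the factors gives
$$\sum_{c,w}\beta_{c,w}v^cu^w=\prod_{i\ge0}\frac{1+vu^{p^i}}{1-v^2u^{p^{i+1}}}. \tag{10}$$

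The operator $\partial_i$ removes at most $i$ variables from the support of a monomial, so it induces maps $A_c\to A_{c-i}(-i)$. Thus $\mathcal A=\bigoplus_{w\ge0}A_{b-w}(-w)$ is a $\Gamma$-module, with the summand $w$ in weight $w$. Let $G^\bullet$ be the weight-zero part of $\operatorname{Hom}_\Gamma(F_\bullet,\mathcal A)$. It is a bounded complex of graded $\bar R$-modules, with terms
$$G^c=\bigoplus_{w\le b}A_{b-w}(-w)^{\beta_{c,w}} .$$

**Lemma 7.** *$H^0(G^\bullet)=N$, and $H^c(G^\bullet)=0$ for $c>0$.*

*Proof.* Define the *defect* of a monomial in $A_{b-w}$ to be $b-w$ minus the size of its support. The operators $\partial_i$ do not increase the defect, so the defect filters $\mathcal A$ by $\Gamma$-submodules. On the associated graded module, $\partial_i$ deletes $i$ variables of exponent one, in all possible ways.

The associated graded module splits according to the defect and the factor formed by the variables of exponent at least two. Consider a summand with defect $e$ in which this factor involves $s$ variables. Put $m=n-s$ and $v=b-e-s$. In weight $w\ge0$, the summand is the space of multilinear forms of degree $v-w$ in the other $m$ variables. Note that $m-2v\ge n-2b>0$.

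The multilinear polynomials in $m$ variables form $E^{\otimes m}$, where $E=\langle1,x\rangle$ is the natural $SL_2$-module. Translation acts as the unipotent radical of the negative Borel subgroup $\mathsf B$. The Hochschild complex of that radical is the graded dual of the bar complex of $\Gamma$. So the cohomology contributed by our summand is
$$H^c(\mathsf B,E^{\otimes m}\otimes K_{m-2v})=H^c(SL_2,E^{\otimes m}\otimes\operatorname{Sym}^{m-2v}E).$$
The equality follows from Kempf vanishing, as $m-2v\ge0$ [Ja, II.4.5–4.7]. The module on the right is filtered by symmetric powers of $E$, and these have no higher cohomology [Ja, II.4.13]. Hence $H^c(G^\bullet)=0$ for $c>0$.

The operators $\partial_i$ with $i>0$ kill $\bar R$, so $N\subset H^0(G^\bullet)$. Setting $v=-1$ in (10) gives $1-u$. Therefore $H^0(G^\bullet)$ has Hilbert series $H(A_b,t)-tH(A_{b-1},t)$. By (9), the inclusion is an equality. ∎

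### 5.2. Local cohomology

Since $F_\bullet$ is minimal, the differential maps a summand indexed by $(c,w)$ only to summands $(c+1,w')$ with $w'\ge w+1$. So the summands with $w-c\ge e$ form a subcomplex $G_{\ge e}$.

A summand $(c,w)$ contributes to local hypercohomology only in total degree $b-w+c$. Thus the local hypercohomology of $G_{\ge e}/G_{\ge e+1}$ is concentrated in degree $b-e$, while that of $G_{\ge e+1}$ lies in smaller degrees. All connecting maps therefore vanish.

It follows that $H^i_{\mathfrak m}(N)$ is filtered by the modules $H^{b-w}_{\mathfrak m}(A_{b-w})(-w)^{\beta_{c,w}}$ with $b-w+c=i$. Each nonzero one has top degree $w$. Hence
$$\operatorname{reg}N=b+\max c,\qquad\operatorname{depth}N=\min(b-w+c),$$
where both extrema run over the pairs with $w\le b$ and $\beta_{c,w}\ne0$.

By (10), these pairs $(c,w)$ are sums of pairs of two kinds:

- $(1,p^i)$ with $i\ge0$, each used at most once;
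- $(2,p^i)$ with $i\ge1$, each used any number of times.

The largest value of $c$ is obtained by using $(2,p)$ as often as possible, and then $(1,1)$ if $p\nmid b$. It equals $\lfloor b/p\rfloor+\lceil b/p\rceil$. This gives the regularity.

For the depth, suppose that $m_i$ of the pairs have weight $p^i$, where $i\ge1$. Their least possible contribution to $c$ is $(2m_i-1)_+$. Therefore
$$\operatorname{depth}N=\min\Big\{m_0+\sum_{i\ge1}(2m_i-1)_+\ :\ m_i\ge0,\ \sum_{i\ge0} m_ip^i=b\Big\}.$$
If $m_i\ge p$, replace $(m_i,m_{i+1})$ by $(m_i-p,\,m_{i+1}+1)$. This lowers the $i$-th term by at least $p$ and raises the next by at most $2$. So the base-$p$ expansion attains the minimum.

Finally, $R/I_\lambda=N[x_n]$ has the same regularity as $N$, and its depth is larger by one. ∎
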